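# Dynamic Programming for Subgame Perfection without Lower-Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streufert 2023 characterizes pure-strategy subgame perfection by a value recursion, assuming that utility is lower-convergent. This paper removes that assumption and admits behavior strategies and chance moves. A player's *commitment value* is the most she can guarantee by fixing her behavior in finitely many pieces of the game. The main theorem shows that the loss which the recursion can overlook is at most the difference between her optimal value and her commitment value, and that this bound is sharp in every game, up to arbitrarily small errors. Hence equality of the two values is sufficient for the characterization and, player by player, necessary for it to survive small errors. This equality is strictly weaker than lower-convergence. Two further theorems give necessary and sufficient conditions for the error-free characterization and for uniqueness of the value function.

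## 1. Introduction

### 1.1. Value functions and lower-convergence

Streufert 2023 cuts an extensive-form game into "pieces", one at each subroot in the sense of Selten 1975, and proves two theorems about pure strategies.

The first (Theorem 5.5 there) will be called the *authenticity theorem*. Under upper- and lower-convergence, it says that a value function which obeys weak bounds and a piece-by-piece recursion must record the strategy's true utilities.

The second (Theorem 5.7 there) will be called the *perfection theorem*. Under lower-convergence, it says that a strategy is subgame perfect iff it is a Nash equilibrium in each piece when its true utilities serve as continuation values. Equivalently, one-piece deviations suffice to test subgame perfection.

Lower-convergence asks that the utility of each run be nearly guaranteed by a long initial segment of that run. This paper asks what is true without it, and which hypotheses the two theorems really need.

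### 1.2. Three theorems

Fix a player and her opponents' strategies. At each subroot, let $V$ be her optimal value. Let $L$ be the most she can guarantee by committing her behavior in the next finitely many pieces, whatever she does afterwards.

Theorem 5.4 is the main result, and it assumes no convergence. A strategy which passes the one-piece test earns at least $L$. Conversely, some strategy earns almost exactly $L$ in all subgames at once and almost passes the test. Under a mild proviso, it passes exactly after an arbitrarily small change in utility. Thus the condition $L=V$, called *quasi-convergence*, can replace lower-convergence, and it is necessary for the conclusion to be stable.

Quasi-convergence is not necessary for the error-free conclusion, as Section 2.1 shows. Theorem 5.8 gives a condition which is both necessary and sufficient. For pure strategies and finitely many utility levels, that condition reduces to $L=V$.

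Theorem 5.1 treats the authenticity theorem. It finds the least and greatest value functions obeying the bounds and the recursion, and thereby the exact condition for uniqueness.

All three theorems cover Streufert's whole setting, including imperfect recall and extended-real utility. They also allow countably supported randomization, in which case utility must be bounded and measurable.

### 1.3. Relation to dynamic programming

Convergence conditions under which unimprovable policies are optimal appear in Kreps 1977 and Blair 1984. Kamihigashi and Yao 2015 give conditions under which value iteration from below converges. Here $L$ is the limit of value iteration started from the player's worst-case utility. It is a least excessive majorant in the sense of Dubins and Savage 1965, and the lower bound in Theorem 5.4 is an easy argument of their kind. The substance of the theorem is its converse half.

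That half uses a strategy which restarts when it strays from a target. Restarting is a familiar route to subgame $\varepsilon$-optimality (Gimbert and Kelmendi 2014; see also Flesch and Solan 2022). The difference here is that the target is suboptimal and must be tracked from both sides.

### 1.4. Relation to game theory

Hendon, Jacobsen, and Sloth 1996 prove a one-shot deviation principle for sequential rationality. Under perfect information, Flesch et al. 2010 and Alós-Ferrer and Ritzberger 2017 obtain the principle from lower semicontinuity. Streufert 2023 is the closest work, since it allows any information structure. These papers give sufficient conditions. I know of no earlier sharp bound or necessary and sufficient condition.

Under perfect information, unimprovable strategies are called weak subgame-perfect equilibria. Brihaye et al. 2015, Bruyère et al. 2017, and Brice 2026 study their existence and outcomes. The present question is how far they can be from subgame perfection.

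### 1.5. Organization of paper

Section 2 gives examples. Sections 3 and 4 give definitions, and Section 5 states the results. Proofs are in Appendices A–C.

## 2. Examples

This section is informal, and its utilities are not normalized.

### 2.1. Three stopping games

One player chooses *in* or *out* at nodes $1,2,\dots$. Choosing *out* at $n$ ends the game with utility $c_n$, and staying *in* forever gives $0$. The first two games are from Streufert 2023, Section 2.4. None of the three is lower-convergent.

For Eda, $c_n=(-1)^n$. She can commit to leaving at the next even node, so $L=V=1$. Thus the one-piece test is valid for her.

For Bob, $c_n=-1$. Every finite commitment can be spoiled by leaving later, so $L=-1$ and $V=0$. Always choosing *out* is unimprovable, and it loses exactly $V-L$.

For Dan, $c_n=-1-1/n$. Again $L=-1$ and $V=0$. But postponing an exit always helps, so the only unimprovable strategy is the optimal one. Thus the one-piece test can be valid although $L<V$. Its validity is fragile. If $c_n$ is replaced by $c_N$ for all $n\ge N$, utility changes by at most $1/N$, and leaving at every node from $N$ onward becomes unimprovable.

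### 2.2. A repeated game with settlement

A finite stage game is repeated with observed actions. From the second period on, any player may demand settlement instead of choosing a stage action. Settlement ends the game and gives everyone their average reward over the completed periods. If nobody settles, utility is the limit superior of average rewards.

Lower-convergence fails at every infinite run which gives some player more than her lowest stage reward. Yet $L$ is at least the current average, because the player can settle. By Proposition 5.6, quasi-convergence holds against all behavior strategies.

### 2.3. A randomizing opponent

In each period Gus chooses whether to stop, while an opponent simultaneously chooses a bit. If Gus stops, his utility is that period's bit. If he never stops, his utility is $1$ when infinitely many bits are $1$, and $0$ otherwise.

Against a pure strategy, Gus can commit to stopping at the next $1$ if there is one, so $L=V$. Against fair coin tosses, $L=1/2$ and $V=1$, and always stopping is unimprovable. So the randomized theory does not follow from the pure one.

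## 3. Definitions for Games

### 3.1. Forms and strategies

Only the following features of Streufert's pentaforms are needed. There is a tree with root $r$ and precedence order $\preccurlyeq$, in which each node has finitely many predecessors. A *run* $Z$ is a maximal path from $r$, and $[x]$ is the set of runs through node $x$. The decision nodes are partitioned into information sets, one for each *situation* $j$. Each situation has a player $i\in I$ and an action set $A_j$. At each of its nodes, the actions correspond bijectively to the immediate successors. Cardinalities are unrestricted.

For each $j$, fix a nonempty set $\Delta_j$ of countably supported lotteries on $A_j$. A *strategy* $s$ selects some $s(j)\in\Delta_j$ for every $j$. Its restrictions to player $i$ and to her opponents are $s_i$ and $s_{-i}$. The game is *deterministic* iff each $\Delta_j$ is the set of point masses. Behavior strategies arise when $\Delta_j$ contains all countably supported lotteries. Chance is a player with constant utility and singleton sets $\Delta_j$.

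### 3.2. Utility

Give the runs the topology generated by the sets $[x]$. Let $P^t_s$ be the law of the run which goes from $r$ to node $t$ and then draws actions from $s$, independently at each node. This law is carried by the runs of a countable subtree. Its expectation is $E^t_s$.

Each stakeholder $k\in K\supseteq I$ has a utility function $u_k$ from runs to $[0,1]$, measurable for the completion of every $P^t_s$.

In a deterministic game this loses nothing. Measurability is automatic, and an increasing homeomorphism from $[-\infty,\infty]$ onto $[0,1]$ preserves every notion below that does not involve an $\varepsilon$.

## 4. Subroots, Pieces, and Value Functions

### 4.1. Subroots and pieces

A *subroot* is a decision node $t$ such that every information set lies either wholly or not at all among the nodes weakly after $t$. Let $T$ be the set of subroots, and note $r\in T$. The *piece* at $t$ consists of the decision nodes weakly after $t$ and not weakly after a later subroot.

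Each situation belongs to exactly one piece (Streufert 2023, Proposition 5.2). Hence strategies can be assembled piece by piece. Write $s^t$ for the restriction of $s$ to the piece at $t$.

Given $t\in T$ and a run $Z\ni t$, let $t=t_0\prec t_1\prec\cdots$ list the subroots of $Z$ from $t$ onward. The list may be finite. Say that $t_n$ is *$n$ steps after* $t$. For a stakeholder $k$ and a bounded $w:T\to\mathbb R$, define

$$
w_n(Z)=\begin{cases}w(t_n)&\text{if $t_n$ exists}\\ u_k(Z)&\text{otherwise}\end{cases}
\qquad\text{and}\qquad H_{s,k}w(t)=E^t_s[w_1].
$$

Thus $H_{s,k}w(t)$ is the utility from playing $s^t$ with continuation values $w$.

### 4.2. Value functions

Let $\underline u_k(t)$ and $\overline u_k(t)$ be the infimum and supremum of $u_k$ on $[t]$. A *value function* is a map $v:T\to[0,1]^K$. The following definitions reduce to Streufert's in deterministic games.

- $v$ is *admissible* iff $\underline u_k\le v_k\le\overline u_k$ for all $k$.
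- $(s,v)$ is *persistent* iff $v_k=H_{s,k}v_k$ for all $k$.
- $(s,v)$ is *authentic* iff $v_k(t)=E^t_s[u_k]$ for all $k$ and $t$.
- $(s,v)$ is *piecewise-Nash* iff $H_{s,i}v_i\ge H_{(\sigma,s_{-i}),i}v_i$ for every player $i$ and every strategy $\sigma$ of hers.

If $Z$ has infinitely many subroots, let $u_k^-(Z)=\lim_n\underline u_k(t_n)$ and $u_k^+(Z)=\lim_n\overline u_k(t_n)$. Otherwise let both equal $u_k(Z)$. Then $u_k^-\le u_k\le u_k^+$. Streufert's lower-convergence implies $u_k^-=u_k$, and his upper-convergence implies $u_k^+=u_k$.

### 4.3. Unimprovability

Now fix a player $i$ and her opponents' strategy $s_{-i}$, and drop both from the notation. Let $\Sigma$ be her set of strategies. For $\sigma\in\Sigma$ and bounded $w$, define

$$
U_\sigma(t)=E^t_\sigma[u],\qquad V=\sup_\sigma U_\sigma,\qquad m=\inf_\sigma U_\sigma,\qquad Bw=\sup_\sigma H_\sigma w .
$$

Suprema, infima, and inequalities between functions on $T$ are pointwise.

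Call $\sigma$ *$\varepsilon$-optimal* iff $U_\sigma\ge V-\varepsilon$, and *optimal* iff $U_\sigma=V$. Call it *unimprovable* iff $BU_\sigma\le U_\sigma$. Call it *$\varepsilon$-unimprovable* iff

$$
H_\rho^nU_\sigma\le U_\sigma+\varepsilon\qquad\text{for all }\rho\in\Sigma\text{ and }n\ge0 .
$$

The left side is the utility from playing $\rho$ for $n$ pieces and then reverting to $\sigma$. By induction, unimprovability is the same as $0$-unimprovability. These notions apply equally to any other bounded measurable utility function.

A strategy $s$ is *subgame perfect* iff each $s_i$ is optimal against $s_{-i}$. By inspection, some $(s,v)$ is authentic and piecewise-Nash iff each $s_i$ is unimprovable against $s_{-i}$. So the perfection theorem is the assertion that unimprovability implies optimality.

## 5. Dynamic-Programming Results

### 5.1. Authenticity

**Theorem 5.1.** *Consider any game and strategy $s$. Every admissible $v$ which is persistent for $s$ satisfies*

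$$
E^t_s[u^-_k]\le v_k(t)\le E^t_s[u^+_k]\qquad\text{for all $t$ and $k$},
$$

*and both bounds are themselves admissible and persistent. Consequently the following are equivalent.*

1. *Admissibility and persistence for $s$ are together equivalent to authenticity for $s$.*
2. *For all $t$ and $k$, $u_k^-=u_k^+$ holds $P^t_s$-almost surely.*

(Proof C.1.)

### 5.2. Commitment values and the main theorem

Fix $i$ and $s_{-i}$. Let $\Sigma(\sigma,t,n)$ be the set of her strategies which agree with $\sigma$ in the pieces fewer than $n$ steps after $t$.

**Definition 5.2.** Her *commitment value* is

$$
L(t)=\sup_{\sigma\in\Sigma,\ n\ge0}\ \ \inf_{\rho\in\Sigma(\sigma,t,n)}U_\rho(t).
$$

Her utility is *quasi-convergent against $s_{-i}$* iff $L=V$.

Clearly $m\le L\le V$. In a deterministic one-player game with perfect information, $L=V$ says that each neighborhood of each run $Z$ contains a nonempty open set on which $u$ is almost as high as $u(Z)$. This is lower quasi-continuity (Neubrunn 1988), which explains the name.

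**Proposition 5.3.** *The iterates $B^nm$ increase to $L$, and $BL=L$. Further, $L$ is the least bounded $w\ge m$ with $Bw\le w$.* (Proof B.1.)

Call the player *regular* iff her sets $\Delta_j$ contain all point masses and either [a] they contain nothing else, or [b] no run meets any of her information sets twice. This covers every player who is confined to pure strategies, and every player with perfect recall who uses behavior strategies.

**Theorem 5.4 (Main theorem).** *Consider any game, player $i$, and $s_{-i}$.*

*(a) For each $\varepsilon\ge0$, every $\varepsilon$-unimprovable $\sigma$ satisfies $U_\sigma\ge L-\varepsilon$.*

*(b) For each $\varepsilon>0$, some $\sigma$ satisfies $|U_\sigma-L|\le\varepsilon$ at every subroot. Any such $\sigma$ is $2\varepsilon$-unimprovable.*

*(c) If the player is regular, the $\sigma$ in (b) can be chosen to be exactly unimprovable for some utility function $u'$ with $u-\varepsilon\le u'\le u$.*

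(Proofs B.3 and B.5.)

Thus at every subroot, the supremum of the loss $V-U_\sigma$ over $\varepsilon$-unimprovable strategies tends to $V-L$ as $\varepsilon\downarrow0$.

### 5.3. Quasi-convergence and subgame perfection

**Corollary 5.5.** *Fix $i$ and $s_{-i}$. Statements 1–3 are equivalent. If the player is regular, they are also equivalent to statement 4.*

1. *Her utility is quasi-convergent against $s_{-i}$.*
2. *For each $\varepsilon\ge0$, every $\varepsilon$-unimprovable strategy is $\varepsilon$-optimal.*
3. *For each $\delta>0$ there is $\varepsilon>0$ such that every $\varepsilon$-unimprovable strategy is $\delta$-optimal.*
4. *For each $\delta>0$ there is $\varepsilon>0$ such that every strategy which is unimprovable for a utility function uniformly within $\varepsilon$ of $u$ is $\delta$-optimal for $u$.*

(Proof C.2.)

Quasi-convergence can be checked run by run, and lower bounds on $L$ suffice for the check.

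**Proposition 5.6.** *$L=V$ iff, for all $t$ and $\sigma$, $P^t_\sigma$-almost every run $Z$ with infinitely many subroots satisfies $u(Z)\le\limsup_nL(t_n)$. In particular, lower-convergence implies quasi-convergence against every $s_{-i}$.* (Proof C.3.)

**Corollary 5.7.** *Suppose each $u_i$ is quasi-convergent against $s_{-i}$. Then $s$ is subgame perfect iff some $(s,v)$ is authentic and piecewise-Nash. If also $s$ satisfies statement 2 of Theorem 5.1, then $s$ is subgame perfect iff some admissible $v$ makes $(s,v)$ persistent and piecewise-Nash.*

This follows from Section 4.3, Theorem 5.4(a) at $\varepsilon=0$, and Theorem 5.1. It contains Streufert's Theorem 5.7 and Corollaries 5.8 and 5.9. By Sections 2.1 and 2.2, it is strictly more general even for pure strategies.

### 5.4. Exact unimprovability

Dan's game shows that the error-free conclusion needs a finer condition. Fix $i$ and $s_{-i}$. A *solution* is a function $\lambda:T\to[0,1]$ such that $\lambda(t)=\max_\sigma H_\sigma\lambda(t)$ at every $t$, with the maximum attained. A strategy $\sigma$ *conserves* $\lambda$ iff $H_\sigma\lambda=\lambda$. Let $G_\lambda$ be the set of runs $Z$ which either have finitely many subroots or satisfy $\limsup_n\lambda(t_n)=u(Z)$.

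A solution $\lambda$ is *realizable* iff there is $c>0$ such that, for each $t$, some conserving $\pi$ has $P^t_\pi(G_\lambda)\ge c$. It is *feasible* iff each number $\lambda(t)$ lies in $\{U_\sigma(t)\mid\sigma\in\Sigma\}$.

**Theorem 5.8.** *Fix $i$ and $s_{-i}$.*

*(a) In any game, every unimprovable strategy is optimal iff every realizable solution equals $V$.*

*(b) In a deterministic game, every unimprovable strategy is optimal iff every feasible solution equals $V$.*

(Proof C.4.)

Part (b) concerns Streufert's own setting. There, runs with infinitely many subroots matter only through the sets of utility numbers attainable at the subroots. In Dan's game $L=-1$ is a solution, but it is not feasible.

**Corollary 5.9.** *Suppose the game is deterministic, and fix $i$ and $s_{-i}$.*

*(a) If $u$ takes finitely many values, then every unimprovable strategy is optimal iff $L=V$.*

*(b) For arbitrary $u$, $L=V$ iff unimprovability implies optimality for each of the utility functions $\mathbf 1\{u>c\}$, $c\in\mathbb R$.*

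(Proof C.5.)

The necessity in these results is player by player. If the other players have constant utility, every $s_{-i}$ is unimprovable and optimal for them. Hence no weaker hypothesis, imposed on each player's utility separately and satisfied by constants, can deliver the same conclusions.

In a particular game, the conclusion may also hold because the offending $s_{-i}$ are improvable for the opponents. That possibility is not characterized here.

### 5.5. Existence

Flesch et al. 2010 prove that subgame-perfect $\varepsilon$-equilibria exist under perfect information and bounded lower semicontinuous utility. Their rounding argument combines with Theorem 5.4(a) to weaken that hypothesis.

**Corollary 5.10.** *Consider a deterministic game with finitely many players in which every decision node is a subroot. Suppose each $u_i$ is quasi-convergent against every $s_{-i}$. Then for each $\varepsilon>0$ there is an $s$ in which every $s_i$ is $\varepsilon$-optimal.* (Proof C.6.)

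## Appendix A. Preliminaries

The appendices fix $i$ and $s_{-i}$ unless stated otherwise. Define

$$
M_\sigma w(t)=\sum_{y\text{ one step after }t}P^t_\sigma[y]\,w(y),
\qquad\text{so that}\qquad H_\sigma w-H_\sigma w'=M_\sigma(w-w').
$$

In particular, $H_\sigma$ and $B$ are monotone, and $H_\sigma(w+\delta)\le H_\sigma w+\delta$ for constants $\delta\ge0$.

**Lemma A.1.** *(a) $H_\sigma w(t)$ depends on $\sigma$ only through $\sigma^t$. Further, $H_\sigma U_\sigma=U_\sigma$ and $H^n_\sigma w(t)=E^t_\sigma[w_n]$.*

*For (b) and (c), let $F$ be a set of pairwise incomparable subroots strictly after $t$.*

*(b) Suppose $\sigma^x=\pi^x$ at each subroot $x\succcurlyeq t$ which is not weakly after a member of $F$. Then $P^t_\sigma$ and $P^t_\pi$ agree on the runs avoiding $F$, they give equal probability to $[y]$ for each $y\in F$, and*

$$
U_\sigma(t)-U_\pi(t)=\sum_{y\in F}P^t_\pi[y]\,\big(U_\sigma(y)-U_\pi(y)\big).
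$$

*(c) If $e\ge0$ is bounded and $M_\pi e\le e$ at all subroots weakly after $t$, then $\sum_{y\in F}P^t_\pi[y]\,e(y)\le e(t)$.*

*Proof.* Draws at different nodes are independent. So, conditional on reaching a subroot $y$, the run has law $P^y_\sigma$. Also, the draws made before the next subroot use only $\sigma^t$. These facts give (a).

For (b), use common draws wherever the two strategies agree. Then the two runs coincide until they reach $F$.

For (c), the process $e(t_n)$, set to $0$ when $t_n$ does not exist, is a nonnegative supermartingale. Stop it on reaching $F$. ∎

**Lemma A.2.** *Fix $t$ and $\sigma$, and work under $P^t_\sigma$.*

*(a) If $w$ is bounded and $H_\sigma w\le w$, then $w_n$ converges almost surely and in mean.*

*(b) If $f$ is bounded and measurable, then $E^{t_n}_\sigma[f]\to f$ on almost every run with infinitely many subroots.*

*Proof.* Let $\mathcal F_n$ be generated by the sets $[y]$ with $y$ lying $n$ steps after $t$, together with the Borel sets of runs on which $t_n$ does not exist. These fields increase. In (a), $w_n$ is a bounded supermartingale with respect to them.

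Every node $x$ has finitely many predecessors, so $[x]$ belongs to $\mathcal F_n$ for large $n$, up to a null set. Thus the fields generate all Borel sets up to null sets. Where $t_n$ exists, $E^t_\sigma[f\mid\mathcal F_n]=E^{t_n}_\sigma[f]$. So (b) is Lévy's upward convergence theorem. ∎

**Definition A.3 (Anchored strategy).** Suppose a *plan* $\pi_a\in\Sigma$ is given for each subroot $a$. Define *anchors* recursively, starting with $\alpha(r)=r$. If $t$ is one step after $t^-$, a given rule either *keeps* the anchor, so that $\alpha(t)=\alpha(t^-)$, or sets $\alpha(t)=t$. A subroot with $\alpha(t)=t$ is a *restart*. The *anchored strategy* $\sigma$ is defined by $\sigma^t=(\pi_{\alpha(t)})^t$.

Let $F(t)$ be the set of earliest restarts strictly after $t$. Then Lemma A.1(b) applies to $\sigma$, $\pi_{\alpha(t)}$, and $F(t)$.

## Appendix B. For Commitment Values

**Proof B.1 (for Proposition 5.3).**

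*Claim 1: $\inf_{\rho\in\Sigma(\sigma,t,n)}U_\rho(t)=H^n_\sigma m(t)$.* Each such $\rho$ satisfies $U_\rho(t)=H^n_\sigma U_\rho(t)\ge H^n_\sigma m(t)$. The subroots $n$ steps after $t$ are pairwise incomparable. So one such $\rho$ satisfies $U_\rho\le m+\delta$ at all of them, and then $U_\rho(t)\le H^n_\sigma m(t)+\delta$.

*Claim 2: $\sup_\sigma H^n_\sigma w(t)=B^nw(t)$.* Monotonicity gives $\le$. For the reverse, at each subroot $x$ lying $k<n$ steps after $t$, choose $\sigma^x$ so that $H_\sigma B^{n-k-1}w(x)\ge B^{n-k}w(x)-\delta$. Then $H^n_\sigma w(t)\ge B^nw(t)-n\delta$.

*Claim 3: The proposition holds.* Claim 1 at $n=1$ implies $H_\sigma m\ge m$ for every $\sigma$. So $B^nm$ increases, and its limit is $L$ by Claims 1 and 2. Monotone convergence gives $H_\sigma L=\sup_nH_\sigma B^nm$. Taking the supremum over $\sigma$ gives $BL=L$. Finally, $w\ge m$ and $Bw\le w$ imply $w\ge B^nm$ for all $n$. ∎

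**Lemma B.2.** *For each $a\in T$ and $\delta>0$, there are $\pi\in\Sigma$ and a bounded function $e\ge0$ on the subroots weakly after $a$ such that*

$$
|U_\pi-L|\le e,\qquad M_\pi e\le e,\qquad e(a)\le\delta .
$$

*Proof.* By Definition 5.2 and Claim 1 of Proof B.1, choose $\sigma$ and $n$ with $H^n_\sigma m(a)\ge L(a)-\delta/2$. Then choose $\pi\in\Sigma(\sigma,a,n)$ with $U_\pi(a)\le H^n_\sigma m(a)+\delta/2$.

For $x$ lying $k$ steps after $a$, define $\varphi(x)=H_\pi^{n-k}m(x)$ if $k<n$, and $\varphi(x)=m(x)$ otherwise. Note $\varphi(a)=H^n_\sigma m(a)$. Three inequalities hold.

- $\varphi\le H_\pi\varphi$. This is an equality when $k<n$, and otherwise it is $m\le H_\pi m$.
- $\varphi\le L$, because $m\le L$ and $H_\pi L\le L$.
- $\varphi\le U_\pi$, because $m\le U_\pi$ and $H_\pi U_\pi=U_\pi$.

Let $e=(L-\varphi)+(U_\pi-\varphi)$. Both terms are nonnegative, so $|U_\pi-L|\le e$. Each term is at most $\delta/2$ at $a$. Lastly,

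$$
M_\pi e=(H_\pi L-H_\pi\varphi)+(H_\pi U_\pi-H_\pi\varphi)\le e. \qquad ∎
$$

**Proof B.3 (for Theorem 5.4(a,b)).** For (a), all $\rho$ and $n$ satisfy $H^n_\rho m\le H^n_\rho U_\sigma\le U_\sigma+\varepsilon$. The supremum of the left side is $L$.

For the second sentence of (b), $H^n_\rho U_\sigma\le H^n_\rho L+\varepsilon\le L+\varepsilon\le U_\sigma+2\varepsilon$.

For the first sentence, assume $\varepsilon\le1$ and let $\eta=\varepsilon/4$. For each subroot $a$, take $\pi_a$ and $e_a$ from Lemma B.2 with $\delta=\eta^2$. Let $\sigma$ be the anchored strategy which keeps anchor $a$ at $t$ iff $e_a(t)\le\eta$. Then $e_{\alpha(t)}(t)\le\eta$ at every $t$.

Fix $t$, and write $a=\alpha(t)$ and $p(y)=P^t_{\pi_a}[y]$. Lemma A.1 gives

$$
|U_\sigma(t)-U_{\pi_a}(t)|\le\sum_{y\in F(t)}p(y)\,|U_\sigma(y)-U_{\pi_a}(y)|
\quad\text{and}\quad
\sum_{y\in F(t)}p(y)\,e_a(y)\le e_a(t). \tag{1}
$$

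*Claim 1: If $t$ is a restart, then $|U_\sigma(t)-L(t)|\le2\eta$.* Here $e_a(t)\le\eta^2$, while $e_a(y)>\eta$ on $F(t)$. So the second part of (1) implies $\sum_{y\in F(t)} p(y)\le\eta$. Utilities lie in $[0,1]$, so the first part implies $|U_\sigma(t)-U_{\pi_a}(t)|\le\eta$. Now add $|U_{\pi_a}(t)-L(t)|\le\eta^2$.

*Claim 2: Every $t$ satisfies $|U_\sigma(t)-L(t)|\le4\eta$.* Each $y\in F(t)$ is a restart. So Claim 1 and Lemma B.2 imply $|U_\sigma(y)-U_{\pi_a}(y)|\le2\eta+e_a(y)$. Then (1) gives $|U_\sigma(t)-U_{\pi_a}(t)|\le2\eta+e_a(t)\le3\eta$. Now add $|U_{\pi_a}(t)-L(t)|\le\eta$. ∎

For the next lemma, suppose player $i$ is confined to pure strategies. Draw one action at each node which she does not control, independently and according to $s_{-i}$. Given these draws, each of her strategies determines a path through the piece at $t$. Let $d_t(\rho,\sigma)$ be the probability that the paths of $\rho$ and $\sigma$ differ.

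This $d_t$ is a pseudometric. Since $w_1$ is determined by the path, $\sigma\mapsto H_\sigma L(t)$ is $1$-Lipschitz. For the same reason, if $|w-L|\le\eta$ at the subroots one step after $t$, then

$$
H_\rho w(t)-H_\sigma w(t)\le H_\rho L(t)-H_\sigma L(t)+2\eta\,d_t(\rho,\sigma). \tag{2}
$$

**Lemma B.4.** *Suppose player $i$ is confined to pure strategies, and let $\eta>0$. Then some $\sigma$ satisfies $|U_\sigma-L|\le\eta$ and*

$$
H_\rho L(t)\le H_\sigma L(t)+\eta\,d_t(\rho,\sigma)\qquad\text{for all }\rho\text{ and }t. \tag{3}
$$

*Proof. Claim 1: $d_t$ is complete.* It suffices to consider a sequence with $\sum_nd_t(\sigma_n,\sigma_{n+1})<\infty$. By the Borel–Cantelli lemma, the paths of the $\sigma_n$ are almost surely eventually equal to some random path $N$. Let $\sigma(j)$ be the eventual value of $\sigma_n(j)$ if there is one, and let it be arbitrary otherwise.

Suppose a node in her situation $j$ lies on $N$ with probability $q>0$. For large $n$, it lies on the path of $\sigma_n$ with probability at least $q/2$. Then $\sigma_n(j)\ne\sigma_{n+1}(j)$ would force $d_t(\sigma_n,\sigma_{n+1})\ge q/2$. So $\sigma_n(j)$ is eventually constant.

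Almost surely $N$ lies in a fixed countable set of nodes. Hence $N$ is almost surely the path of $\sigma$, and $d_t(\sigma_n,\sigma)\to0$.

*Claim 2: The lemma holds.* Choose $\delta>0$ with $\delta+2\delta/\eta\le\eta$. By Theorem 5.4(b), take $\pi$ with $|U_\pi-L|\le\delta$. Let $g=L-H_\pi L\ge0$.

Ekeland 1974 proves the following. If $f$ is bounded and continuous on a complete metric space and $x_0$ is any point, then some $x$ satisfies $\eta\,d(x,x_0)\le f(x)-f(x_0)$ and $f(y)\le f(x)+\eta\,d(y,x)$ for all $y$. Apply this in each piece, after identifying strategies at distance zero. The result is a $\sigma$ which satisfies (3) and, since $H_\sigma L\le L$,

$$
\eta\,d_t(\sigma,\pi)\le g(t)\qquad\text{for all }t .
$$

Next, $H^n_\pi L\ge H^n_\pi U_\pi-\delta\ge L-2\delta$. Telescoping gives $L-H^n_\pi L=\sum_{k<n}M^k_\pi g$. Therefore

$$
\sum_{t\preccurlyeq x\in T}P^t_\pi[x]\,g(x)\le2\delta .
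$$

Under common draws, the runs of $\sigma$ and $\pi$ from $t$ differ with probability at most $\sum_xP^t_\pi[x]\,d_x(\sigma,\pi)\le2\delta/\eta$. So $|U_\sigma-L|\le2\delta/\eta+\delta\le\eta$. ∎

**Proof B.5 (for Theorem 5.4(c)).**

*Claim 1: It suffices to treat a player confined to pure strategies.* Suppose no run meets any of her information sets twice, and fix $\sigma$ and $t$. As in Kuhn 1953, draw one action from $\sigma$ at each of her countably many situations reached with positive probability. This gives a random pure strategy $\rho$. The average of $P^t_\rho$ is $P^t_\sigma$, since the two agree on every $[x]$.

So any expectation under $\sigma$ lies between its infimum and supremum over pure strategies. Confining her to pure strategies therefore changes neither $m$ nor $B$, and by Proposition 5.3 it does not change $L$. Likewise, pure deviations suffice to test unimprovability for $u'$.

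*Claim 2: The result holds for such a player.* For $k\ge0$ let $\varepsilon_k=2^{-k}\varepsilon/6$, and take $\sigma_k$ from Lemma B.4 with $\eta=\varepsilon_k$.

Define *levels* recursively, starting with $\ell(r)=0$. A path *errs* in the piece at $t$ iff, at one of her nodes in that piece, it takes an action other than the one prescribed by $\sigma_{\ell(t)}$. If $y$ is one step after $t$, let $\ell(y)=\ell(t)+1$ when the path from $t$ to $y$ errs, and $\ell(y)=\ell(t)$ otherwise. Define

$$
\sigma^t=(\sigma_{\ell(t)})^t
\qquad\text{and}\qquad
u'(Z)=u(Z)-\sum\{\,3\varepsilon_{\ell(t)}\mid Z\text{ errs in the piece at }t\,\}.
$$

Each level is charged at most once, so the penalty is at most $3\sum_k\varepsilon_k=\varepsilon$. The penalty is lower semicontinuous, so $u'$ is measurable.

Following $\sigma$ from $t$ produces no further errors. Hence $U_\sigma(t)=U_{\sigma_{\ell(t)}}(t)$, which is within $\varepsilon_{\ell(t)}\le\varepsilon$ of $L(t)$.

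Now consider a deviation to $\rho$ in the piece at $t$ alone. Write $k=\ell(t)$ and $d=d_t(\rho,\sigma)$. The deviation errs in that piece with probability $d$, and it never errs later. So its gain under $u'$ is

$$
H_\rho U_\sigma(t)-H_\sigma U_\sigma(t)-3\varepsilon_kd .
$$

Levels never fall, so $|U_\sigma-L|\le\varepsilon_k$ at the subroots one step after $t$. By (2) and (3), the gain is at most $\varepsilon_kd+2\varepsilon_kd-3\varepsilon_kd=0$. ∎

## Appendix C. For Games

**Proof C.1 (for Theorem 5.1).** Fix $s$ and $k$, and drop $k$. Persistence and Lemma A.1(a) give $v(t)=E^t_s[v_n]$. Admissibility gives $\underline u_n\le v_n\le\overline u_n$. The outer terms converge pointwise to $u^-$ and $u^+$, so bounded convergence gives the two bounds.

Let $f$ be any of $u^-$, $u$, and $u^+$. On $[t]$ we have $\underline u(t)\le f\le\overline u(t)$, so $t\mapsto E^t_s[f]$ is admissible. It is persistent because $f=u$ on runs with no subroot after $t$.

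Thus the authentic value function is always admissible and persistent. It is the only such function iff the two bounds coincide. Since $u^-\le u^+$, this happens iff statement 2 holds. ∎

**Proof C.2 (for Corollary 5.5).** Theorem 5.4(a) gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate. A strategy which is unimprovable for a utility function within $\varepsilon$ of $u$ is $2\varepsilon$-unimprovable for $u$, so $3\Rightarrow4$.

Suppose $V(t)-L(t)=2\delta>0$ at some $t$. For every $\varepsilon\in(0,\delta)$, the strategy in Theorem 5.4(b) is $2\varepsilon$-unimprovable and not $\delta$-optimal. So statement 3 fails. For a regular player, Theorem 5.4(c) shows in the same way that statement 4 fails. ∎

**Proof C.3 (for Proposition 5.6).** If $L=V$, then $L(t_n)\ge U_\sigma(t_n)$, and the run condition follows from Lemma A.2(b).

Conversely, assume the run condition. By Lemma A.2(a), $L_n$ converges. Its limit is almost surely at least $u$, with equality on runs having finitely many subroots. Hence

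$$
L(t)\ge H^n_\sigma L(t)=E^t_\sigma[L_n]\longrightarrow E^t_\sigma[\lim_n L_n]\ge U_\sigma(t).
$$

Since $\sigma$ is arbitrary, $L\ge V$.

Finally, $L\ge m\ge\underline u$, and lower-convergence gives $\underline u(t_n)\to u(Z)$. ∎

**Proof C.4 (for Theorem 5.8).** Claims 1 and 2 give (a). Claims 1 and 3 give (b).

*Claim 1: If $\sigma$ is unimprovable, then $U_\sigma$ is a feasible and realizable solution.* It is a solution because $H_\sigma U_\sigma=U_\sigma\ge BU_\sigma$. Feasibility is immediate. Realizability holds with $\pi=\sigma$ and $c=1$, by Lemma A.2(b).

*Claim 2: Each realizable solution $\lambda$ equals $U_\sigma$ for some unimprovable $\sigma$.* For each subroot $a$, take a conserving plan $\pi_a$ with $P^a_{\pi_a}(G_\lambda)\ge c$. Write $q_a(t)=P^t_{\pi_a}(G_\lambda)$. Let $\sigma$ be the anchored strategy which keeps anchor $a$ at $t$ iff $q_a(t)\ge c/2$. Then $\sigma$ conserves $\lambda$.

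Let $\theta$ be the probability of a further restart after a restart $a$. Then $1-c\ge1-q_a(a)\ge\theta(1-c/2)$. So $\theta\le(1-c)/(1-c/2)<1$. Hence, from any subroot, there are almost surely finitely many restarts.

Consider the runs through a subroot $x$ which have no restart after $x$, and let $a=\alpha(x)$. On these runs $P^x_\sigma$ agrees with $P^x_{\pi_a}$, and $q_a(t_n)\ge c/2$ for all $n$. Lemma A.2(b), applied to the indicator of $G_\lambda$, puts almost all of them in $G_\lambda$. Only countably many $x$ are reached, so $P^t_\sigma(G_\lambda)=1$ for every $t$.

Lemma A.2(a) now gives $\lambda(t)=E^t_\sigma[\lambda_n]\to E^t_\sigma[u]$. So $U_\sigma=\lambda$, and $B\lambda=\lambda$ makes $\sigma$ unimprovable.

*Claim 3: In a deterministic game, for each feasible solution $\lambda$ and subroot $t^*$, some unimprovable $\sigma$ has $U_\sigma(t^*)=\lambda(t^*)$.* The construction follows a run until it is left and then selects a new one, as in Flesch et al. 2010.

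The *depth* of a subroot is its number of steps after $r$. Let $D$ be the depth of $t^*$. If $a$ has depth below $D$, choose $\pi_a$ with $H_{\pi_a}\lambda(a)=\lambda(a)$. Otherwise choose $\pi_a$ with $U_{\pi_a}(a)=\lambda(a)$. Let $\sigma$ be the anchored strategy which keeps anchor $a$ at $t$ iff $t$ has depth above $D$ and $\pi_a$ leads from $t^-$ to $t$.

Suppose $t$ has depth at least $D$. The run of $\sigma$ from $t$ is the run of $\pi_{\alpha(t)}$ from $\alpha(t)$. Also, $B\lambda=\lambda$ implies that $\lambda$ weakly falls along each step she can take. Hence

$$
U_\sigma(t)=\lambda(\alpha(t))\ge\lambda(t).
$$

Consider a deviation $\rho$ in the piece at $t$. If it leads to a subroot which keeps the anchor, it yields $U_\sigma(t)$. Otherwise it leads to a restart $y$, where $U_\sigma(y)=\lambda(y)$, or to no subroot at all. In both cases it yields $H_\rho\lambda(t)\le\lambda(t)\le U_\sigma(t)$.

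Every subroot of depth $D$ is a restart, so $U_\sigma=\lambda$ there. Backward induction gives $U_\sigma=\lambda$ at all smaller depths. Then $B\lambda=\lambda$ rules out improving deviations at those depths too. ∎

**Proof C.5 (for Corollary 5.9).** (a) Sufficiency is Theorem 5.4(a). For necessity, $L(t)$ is a supremum of infima of nonempty subsets of the finite set $\{U_\sigma(t)\mid\sigma\in\Sigma\}$. So it belongs to that set. Also, $H_\sigma L(t)$ takes finitely many values, so the supremum in $BL=L$ is attained. Thus $L$ is a feasible solution, and Theorem 5.8(b) gives $L=V$.

(b) Let $L^c$ and $V^c$ be the values for $\mathbf 1\{u>c\}$. By (a), it suffices to show that $L=V$ iff $L^c=V^c$ for all $c$.

If $L=V$ and $V^c(t)=1$, then $L(t)>c$. So some commitment guarantees more than $c$, and $L^c(t)=1$. Conversely, if $L(t)<c<V(t)$, then $V^c(t)=1$. But every commitment has a continuation yielding less than $c$, so $L^c(t)=0$. ∎

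**Proof C.6 (for Corollary 5.10).** Bruyère et al. 2017 prove the following, and attribute it implicitly to Flesch et al. 2010. Every deterministic perfect-information game on a tree with finitely many outcomes has a strategy profile at which no one-shot deviation is profitable in any subgame. (Finite runs can be prolonged by dummy moves.)

Round each $u_i$ to finitely many values, with error at most $\varepsilon/2$, and apply this result. Each $s_i$ in the resulting profile is unimprovable for the rounded utility. So it is $\varepsilon$-unimprovable for $u_i$, and Corollary 5.5 makes it $\varepsilon$-optimal. ∎
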